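\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\tX}{\widetilde X}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Self-dual forms with prescribed branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

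\begin{abstract}
Let $\Sigma$ be a closed surface in a closed, oriented four-manifold $X$, and let $\tX\to X$ be a double cover branched along $\Sigma$. We prove that these data come from a $\Z/2$-harmonic self-dual $2$-form, for some smooth metric on $X$, if and only if $b_2^+(\tX)>b_2^+(X)$. Moreover, every anti-invariant class of positive square is represented by such a form. In particular, these forms exist on every closed, oriented four-manifold, and every torus in $S^4$ is the branching surface of a nondegenerate one. The proof carries the near-contact surgery of Shevchishin and Smirnov, which rests on Eliashberg's $h$-principle, from isolated orbifold points to branching surfaces.
\end{abstract}

\maketitle

\section{Main result}\label{s:main}
Let $X$ be a closed, connected, oriented smooth $4$-manifold. A \emph{branching datum} on $X$ is a pair $(\Sigma,\I)$. Here $\Sigma\subset X$ is a nonempty closed embedded surface, possibly non-orientable, with components $\Sigma_j$, and $\I$ is a Euclidean line bundle on $X-\Sigma$ with holonomy $-1$ around each meridian. An $\I$-valued form is locally an ordinary form defined up to sign. Given a smooth metric $g$ on $X$, a \emph{$\Z/2$-harmonic self-dual form} branched along $(\Sigma,\I)$ is a nonzero smooth $\I$-valued $2$-form $\omega$ on $X-\Sigma$ such that
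\[
d\omega=0,\qquad \star\omega=\omega,\qquad \nabla\omega\in L^2,
\]
and such that $|\omega|$ extends to a H\"older continuous function on $X$ that vanishes on $\Sigma$. We abbreviate self-dual and anti-self-dual to SD and ASD.

Such forms, with possibly singular branching sets, were found by Taubes \cite{T-VW} as normalized limits of divergent sequences of solutions to the Vafa--Witten equations. The realization problem asks which branching data occur. Hodge theory does not answer it. It produces $L^2$ solutions, but these typically grow like $\dist(\cdot,\Sigma)^{-1/2}$, and removing that term imposes infinitely many conditions.

The unit vectors of $\I$ form a double cover of $X-\Sigma$. It completes to a branched cover $\pi\colon\tX\to X$, whose involution $\tau$ has fixed surface $\tS$. Set:
\[
H=\{a\in H^2(\tX;\R):\ \tau^*a=-a\}.
\]
The cup product is nondegenerate on $H$ and has positive index $b_2^+(\tX)-b_2^+(X)$. A $\Z/2$-harmonic SD form has a class $[\omega]\in H$; see \S\,\ref{s:proof}.

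Near a point of $\Sigma$, take a conformal coordinate $w$ on $\Sigma$ and a unitary coordinate $z$ on the normal bundle $N$, which together give the orientation of $X$. For $m\in\{\frac12,\frac32,\dots\}$, we say that $\omega$ has \emph{order} $m$ along $\Sigma_j$ if
\begin{equation}\label{e:order}
\omega=\re\bigl(A(w)\,z^{m}\,dz\wedge dw\bigr)+o(|z|^m)
\end{equation}
with $A$ continuous and not identically zero. Reversing the local orientation of $\Sigma$ conjugates $w$, $z$ and $A$. The \emph{leading coefficient} $A$ is thus a section of a real plane bundle, equal to $K_\Sigma\otimes N^{-m-1}$ when $\Sigma$ is oriented. Its Euler number is
\begin{equation}\label{e:euler}
-\chi(\Sigma_j)-(m+1)\,e(\Sigma_j),
\end{equation}
where $e$ denotes the normal Euler number. We call $\omega$ \emph{nondegenerate} if it has order $\frac12$ along all of $\Sigma$ and $A$ has no zeros.

Our main result solves the realization problem for smooth surfaces.

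\begin{theorem}\label{t:main}
Let $(\Sigma,\I)$ be a branching datum on $X$, and let $a\in H$. There exist a smooth metric on $X$ and a $\Z/2$-harmonic SD form $\omega$ branched along $(\Sigma,\I)$ with $[\omega]=a$ if and only if $a^2>0$.

If $a^2>0$ and numbers $m_j\in\{\frac12,\frac32,\dots\}$ are given, one can arrange in addition that:
\begin{enumerate}
\item $\omega$ has order $m_j$ along $\Sigma_j$;
\item the leading coefficient has exactly $|\chi(\Sigma_j)+(m_j+1)e(\Sigma_j)|$ zeros on $\Sigma_j$, all simple;
\item on $X-\Sigma$, the form $\omega$ is transverse to the zero section of $\Lambda^+\otimes\I$.
\end{enumerate}
\end{theorem}

In view of \eqref{e:euler}, this gives:

\begin{corollary}\label{c:main}
A branching datum is realized by a $\Z/2$-harmonic SD form, for some metric, if and only if $b_2^+(\tX)>b_2^+(X)$. It is realized by a nondegenerate one if and only if, in addition, $2\chi(\Sigma_j)+3e(\Sigma_j)=0$ for all $j$.
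\end{corollary}

The earlier examples on closed manifolds that we know of come from special geometry. On a K\"ahler surface one takes the real part of the square root of a bicanonical section; see \cite{Tan}. On $S^1\times Y^3$ one takes $dt\wedge v+\star v$, where $v$ is a $\Z/2$-harmonic $1$-form on $Y$. On $\R^4$, Taubes and Wu \cite{TW} constructed homogeneous examples from regular polytopes. For $1$-forms, Chen, He and Yan \cite{CHY} and Chen, He and Salm \cite{CHS} have recently used the freedom to vary the metric in order to modify and prescribe branching sets. Their passage to closed manifolds relies on Calabi's characterization of intrinsically harmonic $1$-forms. For SD forms, that role is played here by contact topology.

\begin{rem*}
If $\Sigma$ is an unknotted torus in a ball and $\I$ is trivial outside that ball, then $\tX=X\#X\#(S^2\times S^2)$. Hence every $X$ carries a nondegenerate $\Z/2$-harmonic SD form for some metric.

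Now let $\Sigma\subset S^4$ be any connected surface. Then $\tX$ has second Betti number $2-\chi(\Sigma)$ and signature $-e(\Sigma)/2$; see \cite{Mas}. So $\Sigma$ is realized if and only if
\[
e(\Sigma)<4-2\chi(\Sigma).
\]
No sphere is realized. Every orientable surface of positive genus is realized, however it is knotted, and every torus is realized by a nondegenerate form. We know of no earlier example on $S^4$. For the round metric there is none, by the Weitzenb\"ock formula and the maximum principle.
\end{rem*}

The method comes from the work of Shevchishin and Smirnov \cite{SS} on anti-self-dual $(-2)$-classes. They need an SD harmonic form that vanishes at an isolated orbifold point. To get one, they cut out a ball with near-contact boundary, insert a local model, and join the two boundaries by Eliashberg's $h$-principle \cite{El}. The metric is chosen last, by a theorem of Auroux, Donaldson and Katzarkov \cite{ADK}.

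We follow this scheme along $\Sigma$, where there are three further difficulties. The local model must be SD for a metric that is smooth on $X$, rather than on $\tX$. The forms are twisted by $\I$. Finally, the two boundary forms may have different numbers of zeros, and they may be tight contact forms, to which the $h$-principle does not apply.

To state the main geometric input, we recall two notions. Both make sense with coefficients in a Euclidean line bundle, and all manifolds are oriented.

A closed $2$-form $\omega$ on a $4$-manifold is \emph{near-symplectic} if its zero set $Z$ is a $1$-dimensional submanifold, $\omega\wedge\omega>0$ off $Z$, and
\[
\omega\wedge\omega\ge c\,\dist(\cdot,Z)^2\vol
\]
near each point of $Z$, for some $c>0$. If there is a boundary, we require that $\omega$ extend slightly beyond it with these properties, and that $Z$ be transverse to it. A closed SD form is near-symplectic exactly when it is transverse to the zero section of $\Lambda^+$.

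A $1$-form $\lambda$ on a $3$-manifold is \emph{near-contact} if its zero set $P$ is finite, $d\lambda$ vanishes on $P$, $\lambda\wedge d\lambda>0$ off $P$, and $\lambda\wedge d\lambda\ge c\,\dist(\cdot,P)^2\vol$ near $P$.

\begin{proposition}\label{p:cob}
Let $Y$ be a closed, connected, oriented $3$-manifold with a nontrivial Euclidean line bundle $\I$. Let $\lambda_0,\lambda_1$ be any two $\I$-valued near-contact forms. Then there is an $\I$-valued near-symplectic form on $[0,1]\times Y$ whose pullbacks to $\{0\}\times Y$ and $\{1\}\times Y$ are $d\lambda_0$ and $c\,d\lambda_1$, for some constant $c>0$.
\end{proposition}

In the untwisted setting, the creation and cancellation of zeros of near-symplectic forms goes back to Luttinger and Simpson; see \cite{T-LS,Per}. Related cobordisms between contact structures appear in \cite{GK}.

In \S\,\ref{s:stretch} we represent $a$ by an SD form on $\tX$. In \S\,\ref{s:models} we construct the local model along $\Sigma$ and a near-symplectic form away from $\Sigma$, each with near-contact boundary. In \S\,\ref{s:proof} we join them and prove Theorem~\ref{t:main}. Sections \ref{s:contact}--\ref{s:assemble} contain the proof of Proposition~\ref{p:cob}, together with two general lemmas used in \S\,\ref{s:proof}.

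\begin{rem*}
We do not treat singular branching sets. We also do not claim that the forms of Theorem~\ref{t:main} are limits of solutions to the Vafa--Witten equations.
\end{rem*}

\section{A stretching argument}\label{s:stretch}
Fix a metric $g_0$ on an oriented $4$-manifold, with splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$. Conformal classes correspond to rank $3$ subbundles of $\Lambda^2$ on which the wedge product is positive-definite; see \cite[\S1.1]{DK}. These are the graphs of the bundle maps $L\colon\Lambda^+\to\Lambda^-$ of operator norm less than $1$. Let $g_L$ be the metric in the class defined by $L$ that has the volume form of $g_0$. A form $\omega$ is $g_L$-self-dual if and only if
\begin{equation}\label{e:graph}
L\omega^+=\omega^-.
\end{equation}

We identify $\I$-valued forms on $X-\Sigma$ with anti-invariant forms on $\tX-\tS$. The involution fixes $\tS$ and preserves the orientation of each normal fibre. By the Thom isomorphism it acts trivially on $H_*(\tX,\tX-\tS;\mathbb Q)$. Consequently:
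\begin{equation}\label{e:iso}
\text{$\tX-\tS\hookrightarrow\tX$ is an isomorphism on anti-invariant rational (co)homology.}
\end{equation}

The next proof combines degenerating metrics with a degree argument. This idea is taken from Scaduto's proof \cite{Sca} that the period map is onto when $b_2^+=1$.

\begin{lemma}\label{l:class}
If $a\in H$ and $a^2>0$, then there is a smooth $\tau$-invariant metric on $\tX$ for which the harmonic representative of $a$ is SD.
\end{lemma}

\begin{proof}
Choose a rational basis $a_1,\dots,a_b$ of $H$ such that $a$ has positive coordinates, and so close to the ray through $a$ that $a_i\cdot a_j>0$ for all $i,j$.

We first represent the $a_i$ by surfaces. By \eqref{e:iso}, after rescaling, $a_i$ is dual to $S-\tau S$ for an oriented surface $S$ mapped generically into $\tX-\tS$. Resolve the double points and join components by tubes, performing each operation together with its $\tau$-image. The result is an embedded oriented surface $F_i\subset\tX-\tS$ dual to $a_i$, such that $\tau$ preserves $F_i$, reverses its orientation, and $F_i/\tau$ is connected.

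Put the $F_i$ in general position. Suppose that $F_i\cap F_j$, $i\ne j$, has points of both signs. Since $\tau$ preserves these signs and $F_j/\tau$ is connected, two points of opposite sign are joined by an arc in $F_j$ that embeds in $X$ and meets no other intersection point. Tubing $F_i$ along this arc and its $\tau$-image removes four intersection points and creates none. We may therefore assume that all intersections are positive.

Around each intersection point choose an oriented chart $(z_1,z_2)$ in which the two surfaces are the complex axes, with $\tau$ exchanging the charts up to conjugation. Let $g_0$ be an invariant metric that is Euclidean in these charts.

Since $a_i^2>0$, the normal bundle of $F_i$ has a $\tau$-invariant metric connection whose angular form $\vartheta$ satisfies $d\vartheta=-\kappa$, where $\kappa\ge0$ is a $2$-form on $F_i$ that vanishes in the charts. Choose an equivariant tubular neighbourhood that identifies this connection with the product connection in the charts. Let $\rho(r)$ be a nondecreasing function of the radius, equal to $-1/2\pi$ near $0$ and to $0$ beyond a small radius. The Thom form
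\[
\omega_i=d(\rho\,\vartheta)=\rho'\,dr\wedge\vartheta-\rho\,\kappa
\]
is anti-invariant, represents $a_i$, and satisfies $\omega_i\wedge\omega_i\ge0$. The supports of different $\omega_i$ meet only in the charts. There the two forms are nonnegative multiples of the area forms $dA_1,dA_2$ of the two factors. Hence $\omega_i\wedge\omega_j\ge0$ for all $i,j$.

Let $D\subset H$ be a closed ball centred at $a$, on which all coordinates $x_i$ are positive. For $x\in D$ and $0<\delta<1$, set:
\[
\omega_x=\sum_i x_i\omega_i,\qquad
L=\frac{\langle\omega_x^+,\cdot\,\rangle\,\omega_x^-}{|\omega_x^+|^2+\delta},\qquad g_x=g_L .
\]
Write $p=|\omega_x^+|$, $q=|\omega_x^-|$ and $\theta=p^2/(p^2+\delta)$. Since $\omega_x\wedge\omega_x\ge0$, we have $q\le p$, so $L$ has norm $t=pq/(p^2+\delta)\le\theta<1$. The metrics $g_x$ are smooth, invariant, and depend smoothly on $x$. The $g_x$-ASD part of $\omega_x$ has squared pointwise norm
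\begin{equation}\label{e:small}
\frac{(q-pt)^2}{1-t^2}\le\frac{p^2(1-\theta)^2}{1-\theta^2}\le p^2(1-\theta)\le\delta .
\end{equation}

Below, $C$ denotes constants independent of $x$ and $\delta$. In a chart, $g_x$ is pointwise a product metric, so $dA_1$ and $dA_2$ remain orthogonal. Thus the $\omega_i$ are pairwise $g_x$-orthogonal, and \eqref{e:small} gives:
\[
\sum_i x_i^2\,\|\omega_i\|_{L^2(g_x)}^2=\|\omega_x\|_{L^2(g_x)}^2\le x\cdot x+C\delta\le C.
\]
Let $\|y\|_x$ be the $L^2$-norm of the $g_x$-harmonic representative of $y\in H$. We have shown that $\|a_i\|_x\le C$, so $|y\cdot a_i|\le C\|y\|_x$. For a fixed norm on $H$, it follows that $|y|\le C\|y\|_x$.

Write $x=x^++x^-$ for the splitting of $x$ into $g_x$-SD and $g_x$-ASD classes; both lie in $H$. By \eqref{e:small}, $\|x^-\|_x\le C\sqrt\delta$, and hence $|x^-|\le C\sqrt\delta$. For small $\delta$, the continuous map $x\mapsto a+x^-$ sends $D$ to itself. At a fixed point we have $a=x^+$, so $g_x$ is the required metric.
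\end{proof}

\section{Models near the branching surface}\label{s:models}
We begin with a flat model on $\mathbb C^2$. Let $k\ge1$ be an integer or a half-integer, and let
\begin{equation}\label{e:linear}
f(w)=c_1w+c_2\bar w,\qquad c_2\ne0,\quad |c_1|\ne|c_2|.
\end{equation}
Set:
\begin{align}
\Theta_k&=\re\Bigl(z^k f\,dw+\frac{c_2}{k+2}\,z^k(\bar z\,dz-z\,d\bar z)\Bigr),\label{e:prim}\\
\Phi_k=d\Theta_k&=\re\bigl(k f z^{k-1}\,dz\wedge dw+c_2z^k(d\bar w\wedge dw+d\bar z\wedge dz)\bigr).\label{e:flat}
\end{align}
The form $\Phi_k$ is SD for the Euclidean metric. On $\{z\ne0\}$ it vanishes transversely, along the $2k$ rays $\{w=0,\ \re(ic_2z^k)=0\}$.

Write $w=w_1+iw_2$ and $z=\eps e^{i\theta}$. On the boundary of $\{|z|\le\eps\}$, the form $\eps^{-k}\Theta_k$ restricts to
\[
\lambda=\re(e^{ik\theta}f\,dw)+\nu h\,d\theta,\qquad h=\re(2ic_2e^{ik\theta}),\quad \nu=\frac{\eps^2}{k+2}.
\]
We compute:
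\begin{equation}\label{e:convex}
\begin{aligned}
d\lambda&=k\,d\theta\wedge\re(ie^{ik\theta}f\,dw)+h\,dw_1\wedge dw_2,\\
\lambda\wedge d\lambda&=\bigl(k|f|^2+\nu h^2\bigr)\,d\theta\wedge dw_1\wedge dw_2 .
\end{aligned}
\end{equation}
Thus $\lambda$ is near-contact for the boundary orientation, for every $\eps>0$.

\begin{lemma}\label{l:inner}
Given the orders $m_j$, there are an arbitrarily small closed tubular neighbourhood $U$ of $\Sigma$, a smooth metric on $U$, and an $\I$-valued near-symplectic SD form $\omega_{\mathrm{in}}$ on $U-\Sigma$ with the following properties. It satisfies (1) and (2) of Theorem~\ref{t:main}, its covariant derivative is in $L^2$, and its norm is H\"older continuous on $U$. Its pullback to $\partial U$ is $d\lambda_0$ for a near-contact form $\lambda_0$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected. Put $k=m+1$, identify a neighbourhood of $\Sigma$ with $N$, and choose a conformal structure on $\Sigma$ and a fibre metric on $N$. Over a disc in $\Sigma$, the function $z^k$ defines a section of $\I\otimes\mathbb C$, up to sign. The $\I$-valued $1$-forms that are locally equal to $\re(z^kf(w)\,dw)$ are therefore the sections of a plane bundle with Euler number \eqref{e:euler}.

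Choose a section $f$ whose zeros are simple and all of the same index. Both indices occur in \eqref{e:linear}, so we may take $f$ to be of that form on a coordinate disc around each zero. Let $\rho(w)$ be a cut-off function supported in these discs and equal to $1$ on smaller discs $D_i$. Choose a metric in the conformal class of $\Sigma$ and a metric connection on $N$, both standard over the discs. They define a metric $g_0$ on $N$. Set:
\[
\Theta=\re(z^k\zeta),\qquad \zeta=f\,dw+\frac{\rho\,c_2}{k+2}(\bar z\,dz-z\,d\bar z),\qquad \omega_{\mathrm{in}}=d\Theta .
\]
Then:
\begin{equation}\label{e:Omega}
\omega_{\mathrm{in}}=\re(z^m\Omega),\qquad
\Omega=k\,dz\wedge\zeta+z\,d\zeta=kf\,dz\wedge dw+O(|z|).
\end{equation}
The complex $2$-form $\Omega$ is smooth across $\Sigma$. A change of coordinates multiplies it by a nowhere vanishing function, and possibly conjugates it.

Over the discs $D_i$, the form $\Omega$ is $g_0$-self-dual by \eqref{e:flat}. At a point of $\Sigma$ where $f\ne0$, we have $\Omega^-=0$, and $\re\Omega^+,\im\Omega^+$ are linearly independent. Near such a point there is a unique real map $L\colon\Lambda^+\to\Lambda^-$ that satisfies $L\Omega^+=\Omega^-$ and vanishes on the orthogonal complement of $\re\Omega^+$ and $\im\Omega^+$. It is smooth, independent of the coordinates, and zero on $\Sigma$ and over the $D_i$. Extending it by zero over the $D_i$, we obtain a smooth map $L$ near all of $\Sigma$. By \eqref{e:graph}, $\omega_{\mathrm{in}}$ is SD for the smooth metric $g_L$.

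Since $g_L=g_0$ along $\Sigma$, our coordinates agree to first order with normal coordinates for $g_L$. So \eqref{e:Omega} gives \eqref{e:order} with $A=kf$. It also shows that $|\nabla\omega_{\mathrm{in}}|=O(|z|^{-1/2})$ and that $|\omega_{\mathrm{in}}|^2$ is Lipschitz.

Take $U=\{|z|\le\eps\}$. Over the $D_i$ we are in the flat model. Over the rest of $\Sigma$, the form $\omega_{\mathrm{in}}$ has no zeros in $U-\Sigma$ when $\eps$ is small. On that part of the circle bundle, $\eps^{-k}\Theta|_{\partial U}$ converges in $C^1$, as $\eps\to0$, to $\lambda=\re(e^{ik\theta}f\,dw)$. This limit satisfies $\lambda\wedge d\lambda=k|f|^2d\theta\wedge dw_1\wedge dw_2>0$. Together with \eqref{e:convex}, this shows that $\lambda_0=\Theta|_{\partial U}$ is near-contact for small $\eps$.
\end{proof}

For the complement of $U$ we need an equivariant version of the transversality theorem of Honda and LeBrun \cite{Hon,LeB}. We derive it from a Runge-type statement. Fix a metric on $\tX$ and a nonempty open set $B\subset\tX$. Let $\mathcal V$ be the space of exact $2$-forms whose ASD part has compact support in $B$.

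\begin{lemma}\label{l:jets}
Let $F\subset\tX-\overline B$ be finite. For $x\in F$, let $\sigma_x$ be a closed $2$-form with affine coefficients in normal coordinates at $x$, which is SD for the Euclidean metric. Then some element of $\mathcal V$ has the same $1$-jet as $\sigma_x$ at every $x\in F$.
\end{lemma}

\begin{proof}
All the jets in question are jets of sections of $\Lambda^+$. Let $T$ be a linear functional on such $1$-jets along $F$ that annihilates $\mathcal V$. We must show that it annihilates $(\sigma_x)$.

Regard $T$ as a distributional SD form supported on $F$, acting by $v\mapsto\int v\wedge T$. By Hodge theory there is a distributional ASD form $S$ with $d(T+S)=0$. For $v\in\mathcal V$,
\[
0=\int v\wedge(T+S)=\int v^-\wedge S .
\]
The ASD parts of exact forms are precisely the ASD forms orthogonal to the harmonic ones. Hence $S$ agrees on $B$ with a harmonic ASD form, and after subtracting that form we have $S=0$ on $B$. On the connected manifold $\tX-F$ the form $S$ is closed and ASD, so it vanishes there by unique continuation. Thus $S$ is a distribution of finite order supported on $F$.

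The ASD part of $\sigma_x$ vanishes to order at least $2$ at $x$. Its leading Taylor term is a Euclidean ASD form $q$ with homogeneous polynomial coefficients. Write $q=\Delta q'$ with $q'$ of the same kind, where $\Delta$ is the Euclidean Hodge Laplacian. Since $(2dd^*q')^-=q$, subtracting $2dd^*q'$ raises the order of vanishing and does not change the $1$-jet. Repeating this, we obtain a closed form $\sigma$ near $F$, with the given $1$-jets, such that $\int\sigma\wedge S=0$. As $\sigma$ is exact near $F$, we also have $\int\sigma\wedge(T+S)=0$. Hence $T$ annihilates $\sigma$.
\end{proof}

\begin{lemma}\label{l:outer}
Let $a\in H$ with $a^2>0$. There are a closed tubular neighbourhood $U'$ of $\Sigma$ and an $\I$-valued near-symplectic form $\omega_{\mathrm{out}}$ on $X-\operatorname{int}U'$ that represents the restriction of $a$. Its pullback to $\partial U'$ is $d\lambda_1$, where $\lambda_1$ is near-contact for the orientation of $\partial U'$ as the boundary of $U'$.
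\end{lemma}

\begin{proof}
Take the metric of Lemma~\ref{l:class} and the harmonic representative $\omega$ of $a$, which is SD and anti-invariant. Choose nonempty invariant open sets $B\Subset B'$ such that $\overline{B'}$ avoids $\tS$ and the zeros of $\omega$. Adding a small anti-invariant element of $\mathcal V$ keeps $\omega$ symplectic on $\overline{B'}$ and SD outside $B$.

\emph{Step 1: transversality.} At $x\in\tS$, choose oriented normal coordinates $(w,z)$ on $\tX$ with $\tau(w,z)=(w,-z)$. In an anti-invariant SD form, the coefficient of $dz\wedge dw$ is even in $z$, and that of the K\"ahler form is odd. If the form is closed, the linear part of the first coefficient determines that of the second. So its $1$-jet at $x$ is
\[
\re(c_0\,dz\wedge dw)+\Phi_1,
\]
with $\Phi_1$ given by \eqref{e:flat} for some $c_1,c_2\in\mathbb C$. As $x$ varies, $c_0$ and $c_2$ are sections of two plane bundles on $\tS$. At a zero of $c_0$, its derivative is $c_1w+c_2\bar w$.

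Apply Lemma~\ref{l:jets} and take anti-invariant parts. By compactness, there is a finite-dimensional space of anti-invariant elements of $\mathcal V$ that realizes all values of $(c_0,c_2)$ at every point of $\tS$. By Sard's theorem, after adding a small generic element of this space, $c_0$ has simple zeros and $(c_0,c_2)$ has no zeros. Then \eqref{e:linear} holds at each zero of $\omega$ on $\tS$. So $\omega$ vanishes transversely there, and its zero set is tangent to the normal plane $\{w=0\}$.

Transversality now holds on a neighbourhood of $\tS$ and persists under small perturbations. For $x$ outside this neighbourhood and outside $B'$, Lemma~\ref{l:jets} with $F=\{x,\tau x\}$ shows that the anti-invariant elements of $\mathcal V$ span $\Lambda_x^+$. A second application of Sard's theorem makes $\omega$ near-symplectic on all of $\tX$.

\emph{Step 2: linearization.} Let $x\in\tS$ be a zero of $\omega$. An equivariant change of the coordinates $p=(w,z)$, tangent to the identity, turns the zero set near $x$ into the zero line $\ell$ of $\Phi_1$. Put $s=\dist(p,\ell)$. The closed form $\omega-\Phi_1$ vanishes on $\ell$ and is $O(|p|s)$. The Poincar\'e lemma for the linear retraction onto $\ell$ gives it an anti-invariant primitive $\kappa=O(|p|s^2)$.

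Let $\rho$ be a cut-off function supported in $[0,1)$ and equal to $1$ near $0$. Replace $\omega$ by $\omega-d(\rho(|p|/R)\kappa)$. On $\{|p|\le R\}$ the new form equals $\Phi_1+O(Rs)$, while $\Phi_1\wedge\Phi_1\ge cs^2\vol$. For small $R$ it is therefore near-symplectic, with the same zero set. We may thus assume that $\omega=\Phi_1$ near each of its finitely many zeros on $\tS$.

\emph{Step 3: the boundary.} Choose an equivariant tubular neighbourhood of $\tS$, with a fibre metric, that agrees with these coordinates near the zeros. Let $E$ be the fibrewise Euler field and $\varphi_t$ the fibrewise multiplication by $t$. The pullback of $\omega$ to $\tS$ is zero by anti-invariance. So
\[
\Theta=\int_0^1\varphi_t^*(\iota_E\omega)\,\frac{dt}{t}
\]
is an anti-invariant primitive of $\omega$. Over small discs around the zeros it equals $\Theta_1$ from \eqref{e:prim}, and \eqref{e:convex} applies.

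Over the rest of $\tS$, the form $\omega$ is symplectic along the zero section, which is Lagrangian. As $\eps\to0$, the forms $\eps^{-1}\varphi_\eps^*\Theta$ converge in $C^1$ to the pullback of the tautological form on $T^*\tS$ under the bundle isomorphism $v\mapsto\omega(v,\cdot)$. The differential of this limit is symplectic, induces the orientation of $\tX$, and has $E$ as a Liouville field. So the limit is a positive contact form on the unit circle bundle.

Hence $\Theta$ restricts to a near-contact form on the boundary of the $\eps$-disc bundle, for small $\eps$. By the uniqueness of equivariant tubular neighbourhoods, an equivariant isotopy carries this disc bundle to $\pi^{-1}(U')$ for a tubular neighbourhood $U'$ of $\Sigma$. Passing to the quotient proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
Let $\omega$ be a $\Z/2$-harmonic SD form. Its pullback to $\tX$ is bounded and is closed off $\tS$. Since $\tS$ has codimension $2$, a cut-off argument shows that the pullback is closed as a current. This defines $[\omega]\in H$. The cup product of closed $L^2$ forms is computed by integration, so
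\[
[\omega]^2=\int_{\tX}\pi^*\omega\wedge\pi^*\omega=2\int_X|\omega|^2\vol>0 .
\]

Conversely, suppose that $a^2>0$. Take $U'$ and $\omega_{\mathrm{out}}$ from Lemma~\ref{l:outer}, and then $U\subset\operatorname{int}U'$ and $\omega_{\mathrm{in}}$ from Lemma~\ref{l:inner}. The region between $\partial U$ and $\partial U'$ is a disjoint union of cylinders $[0,1]\times Y_j$, where $Y_j$ is the normal circle bundle of $\Sigma_j$. Each $Y_j$ is connected, and $\I$ is nontrivial on it, since its holonomy around a fibre is $-1$.

Proposition~\ref{p:cob} gives a near-symplectic form on $[0,1]\times Y_j$ whose pullbacks to the ends are $d\lambda_0$ and $C_j\,d\lambda_1$, with $C_j>0$. Divide this form, and the form $\omega_{\mathrm{in}}$ near $\Sigma_j$, by $C_j$. The three pieces now have equal pullbacks to their common boundaries. By Lemma~\ref{l:glue} below, they can be glued to a near-symplectic $\I$-valued form $\omega$ on $X-\Sigma$. It equals $C_j^{-1}\omega_{\mathrm{in}}$ near $\Sigma_j$, and it equals $\omega_{\mathrm{out}}$ outside a slightly larger neighbourhood than $U'$.

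By Lemma~\ref{l:metric} below, $\omega$ is SD for a smooth metric on $X$ that agrees near $\Sigma$ with the metric of Lemma~\ref{l:inner}. So $\omega$ is a $\Z/2$-harmonic SD form satisfying (1) and (2). It satisfies (3) because it is near-symplectic. Finally, $[\omega]$ and $a$ have the same restriction to the complement of a tubular neighbourhood of $\tS$, so they are equal by \eqref{e:iso}. \qed

\section{Near-contact forms}\label{s:contact}
From now on, $Y$ and $\I$ are as in Proposition~\ref{p:cob}, and forms on $Y$ take values in $\I$. Two near-contact forms are \emph{deformation equivalent} if they are related by a finite sequence of the following moves:
\begin{enumerate}
\item a smooth homotopy through near-contact forms with a fixed zero set;
\item an isotopy of $Y$, lifted to $\I$ by parallel transport.
\end{enumerate}
Untwisted near-contact forms with a common nonempty zero set were classified by homotopy data in \cite{SS}, and their kernels were classified up to isotopy by Cardona and Kepplinger \cite{CK}. We show that, when the zeros are allowed to move, only their number survives.

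Our local model is the form used in \cite{CK}:
\[
\lambda_{\st}=x\,dx+y\,dy-2z\,dz+z(y\,dx-x\,dy),\qquad
\lambda_{\st}\wedge d\lambda_{\st}=(x^2+y^2+4z^2)\vol .
\]
Here $(x,y,z)$ are real coordinates. On a sphere centred at the origin, $\lambda_{\st}$ restricts to
\[
-z\bigl(3\,dz+(x^2+y^2)\,d\theta\bigr),
\]
where $\theta$ is the longitude. So the upper hemisphere is tangent to the contact planes along its boundary, and its only other singular point is an elliptic one at the pole. It is an overtwisted disc. Thus every punctured neighbourhood of the origin is overtwisted.

The following lemma and its proof are from \cite{SS}.

\begin{lemma}\label{l:germ}
Let $p$ be a zero of a near-contact form $\lambda$. After a move of type (1) supported near $p$, we have $\lambda=\lambda_{\st}$ near $p$, in some oriented chart and some trivialization of $\I$.
\end{lemma}

\begin{proof}
In a chart with coordinate vector $v$, write:
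\[
\lambda=\langle Sv,dv\rangle+O(|v|^2),\qquad d\lambda=\iota_{Tv}\vol+O(|v|^2).
\]
The matrix $S$ is symmetric, $T$ is traceless, and $\langle Sv,Tv\rangle$ is positive-definite. In particular $S$ is invertible. It is indefinite, since in coordinates with $S=\pm1$ the trace of $T$ would be nonzero. Choosing the trivialization and the oriented chart suitably, we get $S=\operatorname{diag}(1,1,-2)$. Then $\lambda_{\st}-\lambda=O(|v|^2)$.

Take a cut-off function $\rho$ that equals $1$ near $0$, is supported in $\{|v|\le\eps\}$, and satisfies $|v|\,|d\rho|\le\eps$. A slowly varying function of $\log|v|$ will do. For $\lambda_t=\lambda+t\rho(\lambda_{\st}-\lambda)$ we find, on $\{|v|\le\eps\}$:
\[
\lambda_t\wedge d\lambda_t=\bigl((1-t\rho)\langle Sv,Tv\rangle+t\rho\,|Sv|^2+O(\eps|v|^2)\bigr)\vol .
\]
For small $\eps$, every $\lambda_t$ is near-contact with the same zeros as $\lambda$.
\end{proof}

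We use the following case of Eliashberg's theorem \cite[Theorem 3.1.1]{El}; see also \cite{BEM}. The plane fields need not be coorientable.

\begin{theorem*}[\cite{El}]
Let $M$ be a compact, connected, oriented $3$-manifold with boundary. Let $\xi_t$, $t\in[0,1]$, be a homotopy of plane fields between positive contact structures $\xi_0$ and $\xi_1$. Assume that it is constant near $\partial M$ and near an overtwisted disc in the interior of $M$. Then $\xi_0$ and $\xi_1$ are joined by a homotopy of contact structures that is constant near $\partial M$.
\end{theorem*}

\begin{proposition}\label{p:class}
Two near-contact forms on $Y$ with the same positive number of zeros are deformation equivalent.
\end{proposition}

\begin{proof}
Call the forms $\lambda$ and $\lambda'$. By Lemma~\ref{l:germ}, each equals $\lambda_{\st}$ on a small coordinate ball around each of its zeros, in some trivialization of $\I$. An isotopy carries the balls of $\lambda'$, with their coordinates, to those of $\lambda$. Pushing a ball around a loop with holonomy $-1$ reverses its trivialization, so the trivializations can be matched as well. We may therefore assume that $\lambda=\lambda'=\lambda_{\st}$ on balls $B_1,\dots,B_n$ that contain all the zeros. Let $Y^\circ$ be the complement of their interiors.

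\emph{Step 1: the primary obstruction.} The forms are nowhere zero sections of $T^*Y\otimes\I$ over $Y^\circ$. Let $\Z_\I$ be the integral local system of $\I$. The first obstruction to a homotopy between them, relative to the boundary, is a class
\[
\delta(\lambda,\lambda')\in H^2(Y^\circ,\partial Y^\circ;\Z_\I)\cong H_1(Y^\circ;\Z_\I)\cong H_1(Y;\Z_\I).
\]
It has the following description. Take any generic homotopy from $\lambda$ to $\lambda'$ through arbitrary sections over $Y$, and project its zero set from $[0,1]\times Y$ to $Y$. The endpoints cancel, so the projection is a twisted $1$-cycle. Its class does not depend on the homotopy, because the space of sections is convex. Taking the homotopy constant on the balls identifies this class with $\delta(\lambda,\lambda')$.

Now push $B_1$ around a loop $\gamma$ with trivial holonomy, avoiding the other balls and returning to the original chart. By the description above, applying this isotopy to $\lambda'$ changes $\delta$ by $\pm[\gamma]$.

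Every class in $H_1(Y;\Z_\I)$ is represented by such a loop. Indeed, let $\widehat Y$ be the connected double cover defined by $\I$. The sequence $0\to\Z\to\Z[\Z/2]\to\Z_\I\to0$ gives an exact sequence
\[
H_1(\widehat Y;\Z)\longrightarrow H_1(Y;\Z_\I)\longrightarrow H_0(Y;\Z)\xrightarrow{\ 2\ }H_0(\widehat Y;\Z),
\]
whose first map is therefore onto. So we may assume that $\delta=0$.

\emph{Step 2: the secondary obstruction.} Let $\mathcal S$ be the space of nowhere zero sections over $Y^\circ$ that agree with $\lambda$ on $\partial'=\partial B_2\cup\dots\cup\partial B_n$. The third cohomology of $(Y^\circ,\partial')$ vanishes with any coefficients. Hence $\lambda$ and $\lambda'$ lie in the same component of $\mathcal S$. They also lie in the same fibre of the restriction fibration
\[
\mathcal S\longrightarrow\operatorname{Map}(\partial B_1,\R^3-\{0\}),
\]
over a map of degree $-1$. This component of the base has fundamental group $\Z/2$, generated by a full rotation of the target. This classical fact follows from the evaluation fibration: $\pi_3(S^2)$ is generated by the loop of rotations, and the Whitehead square of the identity is twice a generator.

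Let $R_t$, $t\in[0,1]$, be the rotation through the angle $\pi t$ about the $x$-axis. Extend it from $B_1$ to an isotopy $\varphi_t$ supported near $B_1$. Since $R_1^*\lambda_{\st}=\lambda_{\st}$, the path $\varphi_t^*\lambda'$ in $\mathcal S$ covers a loop in the base.

This loop is the generator. To see this, deform $\lambda_{\st}$ linearly to $\langle Jv,dv\rangle$, where $J=\operatorname{diag}(1,1,-1)$. The deformation is $R_1$-invariant and has no zeros on $\partial B_1$. It turns our loop into $R_t^{-1}JR_t=R_t^{-2}J$, which is a full rotation.

By the exact sequence of the fibration, one of $\lambda'$ and $\varphi_1^*\lambda'$ lies in the same component of the fibre as $\lambda$. We may thus assume that $\lambda$ and $\lambda'$ are joined by a smooth homotopy that is constant near the zeros and creates no new ones.

\emph{Step 3: the $h$-principle.} Remove very small balls around the zeros. The region where the homotopy is constant still contains an overtwisted hemisphere. Eliashberg's theorem joins $\ker\lambda$ to $\ker\lambda'$ through contact structures, without change near the zeros.

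Lift this homotopy to a family of $\I$-valued forms that starts at $\lambda$ and is constant near the zeros. It ends at $h\lambda'$, where $h$ is nowhere zero and equals $1$ near the zeros. Since $Y$ is connected, $h>0$, and we finish by deforming $h$ linearly to $1$.
\end{proof}

\section{Near-symplectic forms}\label{s:symp}
We first record a relative version of Proposition~1 of \cite{ADK}.

\begin{lemma}\label{l:metric}
Let $\omega$ be an $\I$-valued near-symplectic form on $X-\Sigma$. Suppose that it is SD near $\Sigma$ for a smooth metric $g$ defined on a neighbourhood of $\Sigma$. Then it is SD for a smooth metric on $X$ that equals $g$ near $\Sigma$.
\end{lemma}

\begin{proof}
Condition \eqref{e:graph} is convex in $L$ and does not depend on the sign of $\omega$. By a partition of unity, it is enough to find a suitable conformal class near each point of $X-\Sigma$. Where $\omega\ne0$, take $L=\langle\omega^+,\cdot\,\rangle\,\omega^-/|\omega^+|^2$.

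Near a zero, choose coordinates in which $Z=\{y_1=y_2=y_3=0\}$, and write $\omega=\sum y_i\sigma_i$ with smooth $2$-forms $\sigma_i$. The near-symplectic inequality says that the wedge product is positive-definite on the span of $\sigma_1,\sigma_2,\sigma_3$ along $Z$, and hence nearby. Take this span as $\Lambda^+$.
\end{proof}

Let $P\subset Y$ be finite. A $1$-form $\gamma$ and a $2$-form $\eta$ form a \emph{positive pair} if both vanish on $P$, $\gamma\wedge\eta>0$ off $P$, and $\gamma\wedge\eta\ge c\,\dist(\cdot,P)^2\vol$ near $P$. This condition is convex in $\gamma$, and it is $C^1$-open among pairs that vanish on $P$. Since
\[
(dt\wedge\gamma_t+\eta_t)^2=2\,dt\wedge\gamma_t\wedge\eta_t,
\]
a closed form $dt\wedge\gamma_t+\eta_t$ is near-symplectic with zero set $\R\times P$ exactly when each $(\gamma_t,\eta_t)$ is a positive pair.

\begin{lemma}\label{l:glue}
Let $\omega_-$ and $\omega_+$ be near-symplectic forms on $W_-$ and $W_+$. Suppose that $Y$ is a boundary component of both, with opposite boundary orientations, and that the two forms have the same pullback $\eta$ to $Y$. Then $W_-\cup_YW_+$ has a near-symplectic form that equals $\omega_\pm$ outside an arbitrarily small neighbourhood of $Y$.
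\end{lemma}

\begin{proof}
A symplectic form has nonzero pullback to any hyperplane. So the zero sets of both $\omega_-$ and $\omega_+$ meet $Y$ exactly in $P=\eta^{-1}(0)$. Extend both forms slightly, and choose collars in which their zero sets are $\{(t,p):p\in P\}$, with $W_-=\{t\le0\}$ and $W_+=\{t\ge0\}$. Write:
\[
\omega_\pm=dt\wedge\gamma_t^\pm+\eta+d_Y\Gamma_t^\pm,\qquad \Gamma^\pm_t=\int_0^t\gamma_s^\pm\,ds .
\]
The forms $\gamma_t^\pm$, $\Gamma_t^\pm$ and $d_Y\Gamma_t^\pm$ vanish on $P$, and $(\gamma_0^\pm,\eta)$ are positive pairs.

Choose a function $\rho(t)$ with values in $[0,1]$ that equals $0$ for $t\le0$, equals $1$ for $t\ge\eps$, and satisfies $|t\rho'|\le\eps$. Set $\Gamma_t=(1-\rho)\Gamma_t^-+\rho\Gamma_t^+$. The closed form
\[
dt\wedge\dot\Gamma_t+\eta+d_Y\Gamma_t
\]
equals $\omega_-$ for $t\le0$ and $\omega_+$ for $t\ge\eps$. For $0\le t\le\eps$, the pair $(\dot\Gamma_t,\eta+d_Y\Gamma_t)$ vanishes on $P$ and is within $O(\eps)$, in $C^1$, of the positive pair $((1-\rho)\gamma_0^-+\rho\gamma_0^+,\eta)$. So it is positive when $\eps$ is small.
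\end{proof}

For near-contact forms on $Y$, write $\lambda_0\prec\lambda_1$ if the conclusion of Proposition~\ref{p:cob} holds for them. This relation is unaffected by multiplying either form by a positive constant, and it is transitive by Lemma~\ref{l:glue}. The next statement is the cobordism lemma of \cite{SS}.

\begin{lemma}\label{l:homotopy}
If $\lambda_0$ and $\lambda_1$ are deformation equivalent, then $\lambda_0\prec\lambda_1$.
\end{lemma}

\begin{proof}
Let $\lambda_t$ be a near-contact homotopy with fixed zero set $P$, constant near its ends. Then:
\[
d(e^{Ct}\lambda_t)=e^{Ct}\bigl(dt\wedge(C\lambda_t+\dot\lambda_t)+d_Y\lambda_t\bigr).
\]
Both $\dot\lambda_t$ and $d_Y\lambda_t$ vanish on $P$, so their product is $O(\dist(\cdot,P)^2)$. For large $C$, each $(C\lambda_t+\dot\lambda_t,d_Y\lambda_t)$ is therefore a positive pair. For an isotopy $\varphi_t$,  pull back $d(e^t\lambda_0)$ by the diffeomorphism $(t,y)\mapsto(t,\varphi_t(y))$.
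\end{proof}

\section{Proof of Proposition \ref{p:cob}}\label{s:assemble}
It remains to change the number of zeros. We do so inside a Darboux ball, using an explicit family of curl eigenfields. On Euclidean $\R^3$ we identify $1$-forms with vector fields, so that $\curl=\star d$. Set:
\[
\alpha=\cos z\,dx-\sin z\,dy,\qquad
\beta=\tfrac32\,(\curl^2+\curl)(u\,\mathbf e),
\]
where $\mathbf e=(1,0,0)$ and $u(p)=\sin|p|/|p|$. The field $\beta$ is the classical force-free field of Chandrasekhar and Kendall \cite{ChK}. We have $\curl\alpha=\alpha$. Since $\nabla^2u=-u$, we also have $\curl\beta=\beta$. The field $\beta$ and its derivatives are $O(1/|p|)$ at infinity.

\begin{lemma}\label{l:fold}
Let $v_s=\alpha-s\beta$. For $s_1>1$ close to $1$, zero is a regular value of the map $(s,p)\mapsto v_s(p)$ on $[0,s_1]\times\R^3$. The field $v_s$ has no zeros for $0\le s<1$, and $v_{s_1}$ has exactly two zeros, both nondegenerate.
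\end{lemma}

\begin{proof}
The function $u$ is the average of $\cos\langle\xi,p\rangle$ over unit vectors $\xi$. Let $\mathbf e_\xi$ be the projection of $\mathbf e$ to $\xi^\perp$. Then $\beta(p)$ is $\frac32$ times the average of
\[
\cos\langle\xi,p\rangle\,\mathbf e_\xi-\sin\langle\xi,p\rangle\,\xi\times\mathbf e_\xi ,
\]
a vector in $\xi^\perp$ of length $|\mathbf e_\xi|$. The average of $|\mathbf e_\xi|^2$ is $\frac23$. By the Cauchy--Schwarz inequality, $\langle\beta(p),\mathbf e'\rangle\le1$ for every unit vector $\mathbf e'$. Equality forces $|\mathbf e'_\xi|=|\mathbf e_\xi|$ for all $\xi$, so $\mathbf e'=\pm\mathbf e$. It then forces $\cos\langle\xi,p\rangle=\pm1$ for all $\xi$, so $p=0$.

Thus $|\beta(p)|<1=|\alpha(p)|$ for $p\ne0$, while $\beta(0)=\alpha(0)=\mathbf e$. Since $\beta$ decays, all zeros with $0\le s\le s_1$ lie near $(s,p)=(1,0)$.

On the $x$-axis,
\[
v_s=(1-s\,b(x))\,\mathbf e,\qquad b(x)=1-\tfrac1{10}x^2+O(x^4).
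\]
The linear part of $v_1$ at the origin is $(0,-z/2,-y/2)$. By the implicit function theorem, near $(1,0)$ the last two components of $v_s$ vanish only on the $x$-axis. So the zero set is the curve $\{y=z=0,\ s\,b(x)=1\}$. It is cut out transversely because $b(0)\ne0$. At $s=s_1$ it has two points, and $b'\ne0$ at both.
\end{proof}

\begin{lemma}\label{l:birth}
Let $\lambda$ be a near-contact form on $Y$ with $n\ge0$ zeros. Then there are near-contact forms $\lambda^-$ and $\lambda^+$, each with $n+2$ zeros, such that $\lambda^-\prec\lambda\prec\lambda^+$.
\end{lemma}

\begin{proof}
Let $B_R\subset\R^3$ be a large ball, and let $\rho$ be a cut-off function that equals $1$ on $B_R$, is supported in $B_{R+1}$, and has derivative bounded independently of $R$. Outside $B_R$, the form $\rho\beta$ is $O(1/R)$ in $C^1$.

In the coordinates $q_1=x\cos z-y\sin z$, $q_2=x\sin z+y\cos z$ and $z$, we have $\alpha=dq_1+q_2\,dz$. The map $(q_1,q_2,z)\mapsto(\eps^2q_1,\eps q_2,\eps z)$ multiplies this form by $\eps^2$. So $B_{R+1}$ embeds in a Darboux chart of $\lambda$, on which we trivialize $\I$. After multiplying $\lambda$ by a positive constant, we may assume that $\lambda=\alpha$ on $B_{R+1}\subset Y$.

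For $\mu$ near $1$, define the vector field $\beta_\mu(p)=\beta(\mu p)$. It satisfies $\curl\beta_\mu=\mu\beta_\mu$. Set:
\[
\lambda_{s,\mu}=\lambda-s\rho\beta_\mu,\qquad 0\le s\le s_1 .
\]
For large $R$, all these forms are contact on $B_{R+1}-B_R$. On $B_R$ we have $\lambda_{s,1}=v_s$ and $v_s\wedge dv_s=|v_s|^2\vol$. Lemma~\ref{l:fold} now has two consequences for $\mu$ close to $1$.

First, $\lambda_{s,\mu}$ is contact on $B_{R+1}$ for $0\le s\le\frac12$. So $\lambda_{1/2,\mu}$ is deformation equivalent to $\lambda$.

Second, $\lambda_{s_1,1}$ is near-contact with $n+2$ zeros. The form $d\lambda_{s_1,\mu}$ has exactly two zeros in $B_{R+1}$, close to those of $v_{s_1}$, and at these points $\lambda_{s_1,\mu}=O(|\mu-1|)$. Choose a function $h_\mu$ supported in $B_R$, of size $O(|\mu-1|)$ in $C^3$, such that
\[
\lambda'_\mu=\lambda_{s_1,\mu}-dh_\mu
\]
vanishes at both points. Then $\lambda'_\mu$ and $d\lambda'_\mu$ vanish there together, and they converge in $C^2$ to $\lambda_{s_1,1}$ and $d\lambda_{s_1,1}$ as $\mu\to1$. Hence $\lambda'_\mu$ is near-contact with $n+2$ zeros, and $d\lambda'_\mu=d\lambda_{s_1,\mu}$.

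Now take $\mu\ne1$, put $s(t)=e^{(\mu-1)t}$, and let $K$ be the interval on which $\frac12\le s(t)\le s_1$. On $K\times Y$ consider:
\[
\omega=d\bigl(e^t\lambda_{s(t),\mu}\bigr)=d\bigl(e^t\lambda-e^{\mu t}\rho\beta_\mu\bigr).
\]
Outside $K\times B_{R+1}$ this is the near-symplectic form $d(e^t\lambda)$. On $K\times(B_{R+1}-B_R)$, the form $e^{-t}\omega$ is within $O(1/R)$ of $dt\wedge\alpha+d\alpha$, so it is symplectic. On $K\times B_R$,
\[
e^{-t}\omega=dt\wedge v+\star v,\qquad v=\alpha-\mu\,s(t)\,\beta_\mu .
\]
There $\omega$ is SD for the Euclidean metric. Use $s$ in place of $t$ as a coordinate. Then $v$ converges in $C^1$, as $\mu\to1$, to the map of Lemma~\ref{l:fold}. So for $\mu$ close to $1$, the form $\omega$ vanishes transversely and its zero set is transverse to the boundary.

Thus $\omega$ is near-symplectic. Its pullbacks to the two ends are positive multiples of $d\lambda_{1/2,\mu}$ and $d\lambda'_\mu$. If $\mu>1$, then $s$ increases with $t$, and $\lambda_{1/2,\mu}\prec\lambda'_\mu$. If $\mu<1$, then $s$ decreases, and $\lambda'_\mu\prec\lambda_{1/2,\mu}$. By Lemma~\ref{l:homotopy} and transitivity, these two choices give $\lambda^+$ and $\lambda^-$.
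\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cob}]
The zeros of a near-contact form are nondegenerate. So the number of zeros of each of $\lambda_0$ and $\lambda_1$ is congruent modulo $2$ to $\langle w_3(T^*Y\otimes\I),[Y]\rangle$. Applying Lemma~\ref{l:birth} repeatedly, we find near-contact forms $\lambda_0'$ and $\lambda_1'$ with the same positive number of zeros, such that $\lambda_0\prec\lambda_0'$ and $\lambda_1'\prec\lambda_1$. By Proposition~\ref{p:class} and Lemma~\ref{l:homotopy}, $\lambda_0'\prec\lambda_1'$. Transitivity gives $\lambda_0\prec\lambda_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} D.~Auroux, S.~K.~Donaldson, L.~Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005), 1043--1114.

\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg, E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

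\bibitem{CK} R.~Cardona, W.~Kepplinger, \emph{Contact topology and intrinsic characterization of transversely vanishing curl eigenforms}, arXiv:2610.36212.

\bibitem{ChK} S.~Chandrasekhar, P.~C.~Kendall, \emph{On force-free magnetic fields}, Astrophys. J. 126 (1957), 457--460.

\bibitem{CHS} J.~Chen, S.~He, W.~A.~Salm, \emph{Prescribed singular sets for $\Z/2$-harmonic $1$-forms on $\R^n$}, arXiv:2609.13059.

\bibitem{CHY} J.~Chen, S.~He, D.~Yan, \emph{Calabi surgery for $\Z/2$ harmonic $1$-forms}, arXiv:2607.24281.

\bibitem{DK} S.~K.~Donaldson, P.~B.~Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{El} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{GK} D.~T.~Gay, R.~Kirby, \emph{Constructing symplectic forms on $4$-manifolds which vanish on circles}, Geom. Topol. 8 (2004), 743--777.

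\bibitem{Hon} K.~Honda, \emph{Transversality theorems for harmonic forms}, Rocky Mountain J. Math. 34 (2004), 629--664.

\bibitem{LeB} C.~LeBrun, \emph{Yamabe constants and the perturbed Seiberg--Witten equations}, Comm. Anal. Geom. 5 (1997), 535--553.

\bibitem{Mas} W.~S.~Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. 31 (1969), 143--156.

\bibitem{Per} T.~Perutz, \emph{Zero-sets of near-symplectic forms}, J. Symplectic Geom. 4 (2006), 237--257.

\bibitem{Sca} C.~Scaduto, \emph{Metric stretching and the period map for smooth $4$-manifolds}, arXiv preprint.

\bibitem{SS} V.~Shevchishin, G.~Smirnov, \emph{Anti-self-dual blowups II}, arXiv preprint, December 2025.

\bibitem{Tan} Y.~Tanaka, \emph{On the singular sets of solutions to the Kapustin--Witten equations and the Vafa--Witten ones on compact K\"ahler surfaces}, Geom. Dedicata 199 (2019), 177--187.

\bibitem{T-LS} C.~H.~Taubes, \emph{A proof of a theorem of Luttinger and Simpson about the number of vanishing circles of a near-symplectic form on a $4$-dimensional manifold}, Math. Res. Lett. 13 (2006), 557--570.

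\bibitem{T-VW} C.~H.~Taubes, \emph{The behavior of sequences of solutions to the Vafa--Witten equations}, arXiv:1702.04610.

\bibitem{TW} C.~H.~Taubes, Y.~Wu, \emph{Homogeneous $\Z/2$-harmonic forms and spinors on $\R^4$ from regular $4$-polytopes}, arXiv:2604.20840.

\end{thebibliography}

\end{document}
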